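\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\|#1\|_{r\to p}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
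\numberwithin{equation}{section}

\title{On $r$-to-$p$ norms of sparse random matrices with nonnegative entries: Sharp thresholds for asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be a symmetric random matrix with i.i.d.\ nonnegative entries of mean $\mu_n$. Dhara, Mukherjee and Ramanan proved that $\op{A_n}$ is asymptotically normal when $1<p\le r<\infty$ and $\mu_n\gg n^{-1/3}\log^{2/3}n$. We prove asymptotic normality for all $1<p,r<\infty$, under a condition that is sharp for $p\ge r$: no single column may compete with the constant vector. For Erd\H{o}s--R\'enyi graphs this determines the threshold for every pair of exponents. If $p<r$, it suffices that the expected number of edges diverges. If $p=r$, the critical mean degree is $(s^*\log n/\log\log n)^{1/s}$, where $s=\min(p,p^*)$ and the star denotes the H\"older conjugate. If $p>r$, it is $n^{(1/r-1/p)\max(r,p^*)}$. For the largest eigenvalue, the threshold is thus $\sqrt{2\log n/\log\log n}$, where normality was known from mean degree of order $\log^4n$. We also show that the known explicit centering is valid for $\mu_n\gg n^{-2/3}$, and in general no further. The proofs combine the Efron--Stein inequality with moment bounds for the maximizer, which for $p=r$ come from a loop-erased random walk.
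\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem statement and motivation}
For an $n\times n$ matrix $A_n$ and $1<p,r<\infty$, let
\[
\op{A_n}:=\sup_{\|x\|_r\le1}\|A_nx\|_p .
\]
This family contains the spectral norm, the value of the $\ell_r$ Grothendieck problem for nonnegative matrices, and the hypercontractive norms, for which $p>r$. We study its fluctuations when $A_n$ is symmetric with i.i.d.\ nonnegative entries of mean $\mu_n$ and variance $\sigma_n^2$. The main example is the adjacency matrix of the Erd\H{o}s--R\'enyi graph $\mathrm{ER}_n(\mu_n)$.

Most earlier work concerns $p=r=2$. F\"uredi and Koml\'os \cite{FK81} proved that the largest eigenvalue of a dense matrix is asymptotically normal. Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY13} extended this to $\mathrm{ER}_n(\mu_n)$ with $n\mu_n\ge(\log n)^{6+c}$. As recorded in \cite{Dia22}, they conjectured that $n\mu_n\gg\log n$ suffices, and Diaconu \cite{Dia22} reached $n\mu_n\ge C\log^4n$. Lugosi, Mendelson and Zhivotovskiy \cite{LMZ20} bounded the variance of the largest eigenvalue by combining the Efron--Stein inequality with delocalization of the top eigenvector. The first-order behavior at all densities is due to Krivelevich and Sudakov \cite{KS03}: the largest eigenvalue is asymptotic to the larger of $n\mu_n$ and the square root of the maximum degree. The eigenvalues created by vertices of large degree have extreme value statistics \cite{ADK23}.

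For general exponents, Dhara, Mukherjee and Ramanan \cite{DMR24} analyzed Boyd's nonlinear power method \cite{Boyd74} and obtained a central limit theorem for $1<p\le r<\infty$ and $\mu_n\gg n^{-1/3}\log^{2/3}n$, under a Bernstein moment condition. They left the optimal sparsity open, and remarked that for $p>r$ the maximizer need not be close to a constant vector. For centered i.i.d.\ entries, Chen and Sen \cite{CS26} recently found the first-order asymptotics of the norm, including a regime in which boundedly many rows or columns determine it.

\subsection{Our contributions}
Write $t^*=t/(t-1)$, and put
\begin{equation}\label{eq:defs}
\beta:=\frac1r-\frac1p,\qquad s:=\min(p,r^*),\qquad \bar A_n:=n^\beta A_n,\qquad R_n:=\max_i\|A_ne_i\|_s .
\end{equation}
The constant vector shows that $\op{\bar A_n}$ is at least about $n\mu_n$. Coordinate vectors, together with duality, show that
\begin{equation}\label{eq:column}
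\op{\bar A_n}\ge n^\beta R_n .
\end{equation}

\paragraph*{{\normalfont(1)} Asymptotic normality.}
Theorem~\ref{thm:main} shows that \eqref{eq:column} is essentially the only obstruction. Under mild conditions on the entries, $\op{\bar A_n}$ is asymptotically normal with variance $2\sigma_n^2$ as soon as $n^\beta R_n\le\rho n\mu_n$ for some $\rho<1$. For $\mathrm{ER}_n(\mu_n)$ we obtain the following ranges of $n\mu_n$ (Theorem~\ref{thm:ER}).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
exponents & earlier range & this paper\\ \hline
$p<r$ & $\gg n^{2/3}\log^{2/3}n$ \cite{DMR24} & $\gg1/n$\\
$p=r\ne2$ & $\gg n^{2/3}\log^{2/3}n$ \cite{DMR24} & $\ge(1+\ve)(s^*\log n/\log\log n)^{1/s}$\\
$p=r=2$ & $\ge C\log^4n$ \cite{Dia22} & $\ge(1+\ve)\sqrt{2\log n/\log\log n}$\\
$p>r$ & none & $\ge(1+\ve)n^{\beta s^*}$
\end{tabular}
\end{center}
The first range is necessary for any Gaussian limit; when $n\mu_n$ is bounded, the scaling is not claimed to be $\sigma_n$. In the other three rows, $1+\ve$ cannot be replaced by $1-\ve$, because the norm then exceeds $n\mu_n$ by a constant factor. We do not treat the critical window, and we do not identify the limit law below the threshold.

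\paragraph*{{\normalfont(2)} The centering.}
In general we center at the median. The explicit centering of \cite{DMR24} is shown to be valid for $\mu_n\gg n^{-2/3}$, and it fails at $\mu_n\asymp n^{-2/3}$ already for $p=r=2$. For graphs with $p=r$ and $n\mu_n\ge C\log n$ one may center at the mean, which proves the conjecture mentioned above.

\subsection{Notation and organization}
An event holds \emph{whp} if its probability tends to one. We use $\oP$ and $\OP$ in the usual way, and $C,c$ denote positive constants that do not depend on $n$. Products, powers and inequalities of vectors are entrywise, $\one$ is the all-ones vector, and $J=\one\one^T$. Besides the usual norms $\|z\|_k$ we use the normalized quantities
\[
|z|_k:=n^{-1/k}\|z\|_k,\qquad \av z:=\frac1n\sum_iz_i,\qquad \av{y,z}:=\av{yz}.
\]
For $U\subset[n]$, the matrix $W_U$ is obtained from $W$ by setting the entries outside $U\times U$ to zero.

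Section~\ref{sec:main} states the results and Section~\ref{sec:outline} outlines the proofs. After the preliminaries in Section~\ref{sec:prelim}, we bound the maximizer in Section~\ref{sec:vector} and prove asymptotic normality in Section~\ref{sec:clt}. Section~\ref{sec:center} identifies the centering, and Section~\ref{sec:special} treats the special cases. Graphs of bounded mean degree are handled in the appendix.

\section{Main results}\label{sec:main}

\subsection{Matrices with i.i.d.\ entries}

\begin{assumption}\label{ass:1}
The matrix $A_n=(a_{ij})$ is symmetric with zero diagonal, and the following hold.
\begin{enumerate}[(i)]
\item The entries $(a_{ij})_{i<j}$ are i.i.d.\ and nonnegative. Their law may depend on $n$, and has mean $\mu_n$ and variance $\sigma_n^2>0$.
\item $\sigma_n^2=o(n\mu_n^2)$.
\item $\E|a_{12}-\mu_n|^{2+2\varkappa}\le Cn^{\varkappa}\sigma_n^{2+2\varkappa}$ for some constants $\varkappa\in(0,1]$ and $C$.
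\end{enumerate}
\end{assumption}

Condition (ii) says that a typical row sum is close to its mean. Throughout, $m_n$ denotes a median of $\op{\bar A_n}$.

\subsubsection{Asymptotic normality of the \texorpdfstring{$r\to p$}{r-to-p} norm}

\begin{theorem}\label{thm:main}
Fix $1<p,r<\infty$ and let Assumption~\ref{ass:1} hold. Suppose also that
\begin{enumerate}[{\normalfont(a)}]
\item if $p<r$, then $n^{-1}\sum_i\big(\sum_ja_{ij}/(n\mu_n)\big)^k=\OP(1)$ for every $k\ge1$;
\item if $p\ge r$, then there is $\rho<1$ such that $n^\beta R_n\le\rho n\mu_n$ whp;
\item if $p>r$, then in addition $n^\beta\max_{i,j}a_{ij}=\oP(n\mu_n)$.
\end{enumerate}
Then $m_n\sim n\mu_n$ and
\begin{equation}\label{eq:linear}
\op{\bar A_n}=m_n+\frac2n\sum_{i<j}(a_{ij}-\mu_n)+\oP(\sigma_n).
\end{equation}
Consequently,
\begin{equation}\label{eq:clt}
\frac1{\sigma_n}\big(\op{\bar A_n}-m_n\big)\dto\mathrm{Normal}(0,2).
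\end{equation}
Moreover, any nonnegative maximizer $v_n$ with $\|v_n\|_r=1$ satisfies $|n^{1/r}v_n-\one|_k=\oP(1)$ for every $k<\infty$.
\end{theorem}

\begin{remark}
Condition (b) is sharp. If $n^\beta R_n\ge\rho n\mu_n$ with non-vanishing probability for some $\rho>1$, then \eqref{eq:column} rules out \eqref{eq:clt} for every centering asymptotic to $n\mu_n$. Condition (c) cannot be dropped; see Remark~\ref{rem:example}.
\end{remark}

\subsubsection{Sparsity and the explicit centering}
The next assumption is that of \cite{DMR24}, without its lower bound on $\mu_n$ and with a weaker lower bound on $\sigma_n$.

\begin{assumption}\label{ass:2}
The matrix $A_n$ is symmetric with zero diagonal and satisfies Assumption~\ref{ass:1}(i). Further, $\mu_n=O(1)$, $\sigma_n^2=O(\mu_n)$, $\liminf n\sigma_n^2>0$, and for some constant $c$ and all integers $k\ge3$ we have $\E|a_{12}-\mu_n|^k\le\frac{k!}2c^{k-2}\sigma_n^2$.
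\end{assumption}

\begin{theorem}\label{thm:bern}
Fix $1<p,r<\infty$ and let Assumption~\ref{ass:2} hold. Suppose that $n\mu_n\to\infty$ if $p<r$, that $n\mu_n\gg\log n$ if $p=r$, and that $n\mu_n\gg n^{\beta s^*}$ if $p>r$.
\begin{enumerate}[{\normalfont(a)}]
\item The conclusions of Theorem~\ref{thm:main} hold.
\item If also $\mu_n\gg n^{-2/3}$, then $m_n$ can be replaced in \eqref{eq:linear} and \eqref{eq:clt} by
\[
\alpha_n(p,r):=(n-1)\mu_n+\Big(p-1+\frac1{r-1}\Big)\frac{\sigma_n^2}{2\mu_n}.
\]
\end{enumerate}
\end{theorem}

Part (b) contains the main theorem of \cite{DMR24} for i.i.d.\ entries. Its range is optimal in general; see Remark~\ref{rem:third}.

\subsection{Special cases}

\paragraph*{Erd\H{o}s--R\'enyi random graphs.}
For $p\ge r$ define
\[
d_n^*:=\Big(\frac{s^*\log n}{\log\log n}\Big)^{1/s}\quad\text{if }p=r,\qquad\qquad d_n^*:=n^{\beta s^*}\quad\text{if }p>r .
\]
Here $s^*=\max(p^*,r)$, and $\beta s^*<1$.

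\begin{theorem}\label{thm:ER}
Let $A_n$ be the adjacency matrix of $\mathrm{ER}_n(\mu_n)$, where $n^2\mu_n\to\infty$ and $\mu_n\le1-1/n$.
\begin{enumerate}[{\normalfont(a)}]
\item If $p<r$, then \eqref{eq:clt} holds with $\sigma_n$ replaced by some $\varsigma_n>0$. If $n\mu_n\to\infty$, one may take $\varsigma_n=\sigma_n$.
\item Let $p\ge r$ and $\ve>0$. If $n\mu_n\ge(1+\ve)d_n^*$, the conclusions of Theorem~\ref{thm:main} hold. If $n\mu_n\le(1-\ve)d_n^*$, there is $\ve'>0$ such that $\op{\bar A_n}\ge(1+\ve')n\mu_n$ whp.
\item There is a constant $C$ such that, if $p=r$ and $n\mu_n\ge C\log n$, then $m_n$ can be replaced by $\E\op{\bar A_n}$ in \eqref{eq:clt}.
\end{enumerate}
\end{theorem}

The condition $n^2\mu_n\to\infty$ is necessary, since otherwise $A_n=0$ with non-vanishing probability.

\paragraph*{The $\ell_r$ Grothendieck problem.}
Let $M_r(A):=\sup_{\|x\|_r\le1}x^TAx$.

\begin{corollary}\label{cor:groth}
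For $r\ge2$ and $p=r^*$, Theorems~\ref{thm:main}, \ref{thm:bern} and \ref{thm:ER} hold with $M_r(\bar A_n)$ in place of $\op{\bar A_n}$.
\end{corollary}

\section{Proof outline}\label{sec:outline}

\paragraph*{Step 1: Bounding the maximizer.}
We show that all empirical moments of the rescaled maximizer are bounded. For $p<r$ this follows from the contraction in the stationarity equations, as in \cite{Boyd74,DMR24}. For $p\ge r$ we first show that every small principal submatrix has norm below the value of the constant vector. When $p=r$ we do so by splitting off a forest, in the spirit of \cite{KS03}. The maximizer then defines a Markov chain that escapes from the set where the maximizer is large, and erasing its loops bounds the maximizer by a sum over nearly self-avoiding walks. When $p>r$ we use a continuity argument in the order of the moment.

\paragraph*{Step 2: Establishing asymptotic normality.}
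The norm minus the average row sum is a maximum of linear functions of the entries, and the coefficients vanish at the constant vector. After restricting the maximum to vectors with bounded moments, the Efron--Stein inequality shows that this difference has variance $o(\sigma_n^2)$. The use of Efron--Stein together with delocalization goes back to \cite{LMZ20}; subtracting the linear term turns their type of variance bound into a limit theorem. No expansion of the norm is needed, and no uniqueness of the maximizer.

\paragraph*{Step 3: Identifying the centering.}
For $\mu_n\gg n^{-2/3}$ we expand the variational problem around the constant vector.

\section{Preliminaries}\label{sec:prelim}
We drop the subscript $n$. The hypotheses of Theorem~\ref{thm:main} are in force in Sections~\ref{sec:prelim}--\ref{sec:clt}.

\subsection{The maximizing pair}
Put $q=p^*$, $N=n^\beta$, $d=(n-1)\mu$ and $B=A/d=(b_{ij})$. Let $b$ be a generic off-diagonal entry of $B$, let $D=B\one$, and let $\delta^2=\var(D_1)=\sigma^2/((n-1)\mu^2)$. Then
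\begin{equation}\label{eq:basic}
\E b=\frac1{n-1},\qquad\delta\to0,\qquad n\E b^2\to0 .
\end{equation}
For $p\ge r$, after increasing $\rho$ slightly, we have $R:=\max_i\|Be_i\|_s\le\rho/N$ whp.

By duality and nonnegativity, $\op{\bar A}=d\gamma$, where
\[
\gamma:=\max\big\{\av{y,Bx}:\ x,y\ge0,\ |x|_r=|y|_q=1\big\}\ge\av D=1+\oP(1).
\]
In particular $\gamma\ge1/2$ whp. Let $(x,y)$ be a maximizing pair; all our bounds are uniform over its choice. The equality case of H\"older's inequality gives
\begin{equation}\label{eq:stat}
Bx=\gamma y^{q-1},\qquad By=\gamma x^{r-1}.
\end{equation}
The problem is symmetric under the exchange $(x,r)\leftrightarrow(y,q)$, which preserves $s$ and $\beta=1/r+1/q-1$.

\subsection{Concentration estimates}
We use Chernoff's bound in the following form. If the $\zeta_j\in[0,w]$ are independent and $\sum_j\E\zeta_j\le m$, then
\begin{equation}\label{eq:chernoff}
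\PR\Big(\sum_j\zeta_j\ge t\Big)\le(em/t)^{t/w}\qquad(t>0).
\end{equation}
Next, if $W$ is symmetric with zero diagonal and i.i.d.\ entries of variance $v$, then
\begin{equation}\label{eq:cut}
\E\sup_{\|f\|_\infty,\|g\|_\infty\le1}|\av{g,(W-\E W)f}|\le C\sqrt{nv}.
\end{equation}
Indeed, the supremum is attained at one of $4^n$ pairs of sign vectors. After symmetrization each term is conditionally sub-Gaussian, with variance proxy $Cn^{-2}\sum_{i<j}(w_{ij}-\E w_{ij})^2$.

\begin{lemma}\label{lem:rows}
For $1\le k<l<\infty$,
\[
{\normalfont(a)}\ |D|_k=\OP(1),\qquad
{\normalfont(b)}\ \sup_{|z|_l\le1}|Bz|_k=\OP(1),\qquad
{\normalfont(c)}\ \sup_{\|z\|_\infty\le1}|Bz-\av z\one|_k=\oP(1).
\]
\end{lemma}

\begin{proof}
(a) For $p<r$ this is a hypothesis. For $p\ge r$, all entries of $B$ are at most one whp, and $\E\exp(\sum_jb_{1j}\wedge1)\le e^{e-1}$.

(b) Take $z\ge0$ and $k<m<l$. H\"older's inequality gives $Bz\le D^{1-1/m}(Bz^m)^{1/m}$ and $\av{Bz^m}=\av{Dz^m}\le|D|_{(l/m)^*}|z|_l^m$. Apply H\"older's inequality once more and use (a).

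(c) For $k=1$ use \eqref{eq:cut} and $\E B=(J-I)/(n-1)$. For larger $k$, interpolate with the entrywise bound $|Bz-\av z\one|\le D+\one$.
\end{proof}

\section{Moment bounds for the maximizer}\label{sec:vector}

\begin{proposition}\label{prop:moments}
For every $k<\infty$, $|x|_k+|y|_k=\OP(1)$.
\end{proposition}

\subsection{Maximizer for the case \texorpdfstring{$p<r$}{p<r}}
Here $r^*<q$. For $M\ge1$, \eqref{eq:stat} and Lemma~\ref{lem:rows}(b) give
\[
\gamma|y|_{qM}^{q-1}=|Bx|_{pM}\le\OP(1)|x|_{rM},\qquad
\gamma|x|_{rM}^{r-1}=|By|_{r^*M}\le\OP(1)|y|_{qM}.
\]
Since $(q-1)(r-1)>1$, Proposition~\ref{prop:moments} follows in this case.\qed

\subsection{Maximizer for the case \texorpdfstring{$p=r$}{p=r}}
Now $N=1$, $s=\min(p,q)\le2$ and $s^*=\max(p,q)$. We view $B$ as a weighted graph. The first lemma uses an orientation argument familiar from the regularization of sparse graphs \cite{LLV17}.

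\begin{lemma}\label{lem:small}
For every $\tau>0$ there is $\alpha(\tau)>0$ such that the following holds with probability $1-O(n^{-4})$. If $W$ is symmetric, $0\le w_{ij}\le b_{ij}\wedge\tau$, the row sums of $W$ are at most $L$, and $|U|\le\alpha(\tau)n$, then for all $1<m<\infty$,
\[
\|W_U\|_{m\to m}\le(10\tau)^{1/m}L^{1/m^*}+(10\tau)^{1/m^*}L^{1/m}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chernoff}, the probability that some $S$ with $|S|\le\alpha n$ has $\sum_{\{i,j\}\subset S}b_{ij}\wedge\tau>5\tau|S|$ is at most
\[
\sum_{1\le k\le\alpha n}\Big(\frac{en}k\Big)^k\Big(\frac{ek}{5\tau n}\Big)^{5k}=O(n^{-4})
\]
when $\alpha$ is small. Outside this event, each nonempty $S\subset U$ has a vertex whose $W$-weight into $S$ is at most $10\tau$. Removing such vertices one at a time gives $W_U=O+O^T$, where $O\ge0$ has row sums at most $10\tau$ and column sums at most $L$. Apply Schur's test to $O$ and $O^T$.
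\end{proof}

Fix $\tau\in(0,1]$. Say that a vertex $i$ is \emph{overloaded at level $w$} if $\sum_lb_{il}1\{b_{il}\le w\}>10$. Call an edge $ij$ of positive weight \emph{bad} if $b_{ij}>\tau$, or if $i$ or $j$ is overloaded at level $b_{ij}$. The other edges have weight at most $\tau$. Their total weight at any vertex is at most $10$, as one sees by considering the heaviest of them.

\begin{lemma}\label{lem:forest}
Whp the bad edges form a forest, and each of them has weight at least $1/\log n$.
\end{lemma}

\begin{proof}
By \eqref{eq:chernoff}, whp no vertex is overloaded at level $1/\log n$. This gives the second claim.

Fix a cycle of length $k$ and condition on its weights. Let $\mathcal S$ be the set of its edges with weight in $(0,\tau]$, and let $\Theta=\sum_{e\in\mathcal S}1/b_e$. If all edges of the cycle are bad, each $e\in\mathcal S$ has an endpoint $v(e)$ that is overloaded at level $b_e$. There are at most $2^k$ choices of these endpoints. For a given choice and an edge $f$ outside the cycle, put
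\[
\zeta_f=\sum_{e\in\mathcal S:\,v(e)\in f}\frac{b_f}{b_e}1\{b_f\le b_e\}\in[0,4].
\]
These variables are independent, with total mean at most $\Theta$. Divide the overload inequality of each $e\in\mathcal S$ by $b_e$ and sum. The edges of the cycle contribute at most $2|\mathcal S|\le2\Theta$, so $\sum_f\zeta_f\ge8\Theta$. By \eqref{eq:chernoff} this has probability at most $e^{-2\Theta}\le\prod_{e\in\mathcal S}b_e^2$. Thus all edges of the cycle are bad with probability at most $(2\E b^2/\tau^2)^k$. The expected number of such cycles is at most $\sum_{k\ge3}(2n\E b^2/\tau^2)^k$, which tends to zero by \eqref{eq:basic}.
\end{proof}

The next lemma says that several rows together are no more likely to be heavy than a single row. Let $S_m$ be a sum of $m$ independent copies of $b^s$.

\begin{lemma}\label{lem:tail}
For every integer $K\ge1$ and every $t'>\rho^s$, we have $n\PR(S_{Kn}>t')\to0$.
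\end{lemma}

\begin{proof}
Put $t=\rho^s$ and $n'=\lfloor n/2\rfloor$. The first $n'$ rows, restricted to the last $n'$ columns, are independent. Hence $\PR(R\le\rho)\to1$ implies $n\PR(S_{n'}>t)\to0$. Also $\E S_n\to0$, by \eqref{eq:basic} and H\"older's inequality.

Arrange the $Kn$ summands in decreasing order, breaking ties by independent uniform labels. Let $\kappa$ be the least $k$ for which the $k$ largest summands add up to more than $t$. The positions of the largest summands are uniform and independent of their values. So, with $\Lambda=3eK$,
\begin{equation}\label{eq:place}
\PR(S_{n'}>t)\ge\sum_{k\le n'}\PR(\kappa=k)\binom{n'}k\Big/\binom{Kn}k\ge\sum_{k\le n'}\Lambda^{-k}\PR(\kappa=k).
\end{equation}
Let $\ve=(t'-t)/2$, and choose $k_0\ge2$ with $t/(k_0-1)\le\ve$. Suppose $\kappa=k\ge k_0$. Then the $k$th largest summand is at most $t/(k-1)$, and the $k$ largest add up to at most $t+\ve$. Given these, the other summands are i.i.d., bounded by $t/(k-1)$, and have total mean at most $K\E S_n$. By \eqref{eq:chernoff} they add up to $\ve$ or more with probability at most
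\[
(eK\E S_n/\ve)^{\ve(k-1)/t}\le\Lambda^{-k}
\]
for large $n$. With \eqref{eq:place} we get $\PR(S_{Kn}>t')\le\Lambda^{k_0}\PR(S_{n'}>t)+\Lambda^{-n'}$.
\end{proof}

\begin{proposition}\label{prop:smalleq}
There are $\rho'<1$ and $\alpha>0$ such that whp $\|B_U\|_{p\to p}\le\rho'$ for all $U$ with $|U|\le\alpha n$.
\end{proposition}

\begin{proof}
The $p\to p$ norm of a rectangular matrix is at most the $\ell_s$ norm of its entries, by H\"older's inequality and $s^*\ge p,q$. Trees are bipartite, and the norm of a direct sum is the largest of the norms. Therefore
\begin{equation}\label{eq:tree}
\text{a weighted forest has $p\to p$ norm at most }\max_{\text{components }T}\Big(\sum_{e\in T}b_e^s\Big)^{1/s}.
\end{equation}
Fix $\rho_1\in(\rho,1)$ and $\eta>0$, and let $K=\lceil1/\eta\rceil$. By Lemma~\ref{lem:tail}, $\PR(S_n>\eta)^K\le\PR(S_{Kn}>1)\le1/n$ for large $n$.

Let $F$ be the matrix of bad edges, and root each tree of this forest. Call a vertex a \emph{hub} if the edges to its children satisfy $\sum b_e^s>\eta$. Write $F=F_1+F_2+F_3$. Here $F_1$ consists of the edges from non-hubs to their children, $F_2$ consists of the edges of weight at most $\tau$ between two hubs, and $F_3$ is the rest.

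Splitting $F_1$ by the parity of the depth gives two forests of stars. Hence $\|F_1\|_{p\to p}\le2\eta^{1/s}$.

Suppose that a vertex $v$ has a set $V$ of $2K$ children that are hubs. Then every $u\in V$ satisfies $b_{uv}\ge1/\log n$ and $\sum_{w\notin V\cup\{v\}}b_{uw}^s>\eta$. For fixed $v$ and $V$ these events are independent. So the expected number of such pairs $(v,V)$ is at most $n(2\log n)^{2K}n^{-2}\to0$. Thus whp $F_2$ has degrees at most $2K$, and $\|F_2\|_{p\to p}\le2K\tau$.

In a component of $F_3$, every edge joins a hub to one of its children, and the hubs are connected by edges of weight more than $\tau$. Suppose such a component has $\sum b_e^s>\rho_1^s$. Take all its hubs if there are at most $K$, and a connected set of $K$ hubs otherwise. We obtain a tree on $k\le K$ vertices with all weights above $\tau$, such that the edges meeting its vertices have $\sum b_e^s>\rho_1^s$. The expected number of such trees is at most $C\sum_{k\le K}n^k\pi_k$, where
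\[
\pi_k=\PR\big(b_1,\dots,b_{k-1}>\tau,\ \ b_1^s+\dots+b_{k-1}^s+S_{Kn}>\rho_1^s\big)
\]
and the $b_i$ are further independent copies of $b$. Add to $S_{Kn}$ another $k-1$ blocks of $n$ summands each, and consider the event that each block contains exactly one copy of $b$ above $\tau$. Since $n\PR(b>\tau)\to0$, this gives $\PR(S_{2Kn}>\rho_1^s)\ge\frac12n^{k-1}\pi_k$. So $n^k\pi_k\to0$ by Lemma~\ref{lem:tail}, and $\|F_3\|_{p\to p}\le\rho_1$ whp by \eqref{eq:tree}.

Finally apply Lemma~\ref{lem:small} to $B-F$. Whp, for all $|U|\le\alpha(\tau)n$,
\[
\|B_U\|_{p\to p}\le\rho_1+2\eta^{1/s}+2K\tau+20\tau^{1/s^*}.
\]
Choose $\eta$ small, and then $\tau$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments} for $p=r$]
Fix $M\ge1$. On $[n]\times\{1,2\}$ define $h(i,1)=x_i^p$ and $h(j,2)=y_j^q$. Let $\cU=\{h>t\}$, and let $U\subset[n]$ be its projection, so that $|U|\le2n/t$. The constant $t$ will be fixed at the end. It will be large enough for Proposition~\ref{prop:smalleq} to apply to $U$. We also assume that $\rho'/\gamma\le\rho'':=(1+\rho')/2$ and $\gamma\ge1/2$, which hold whp.

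\smallskip\noindent\emph{A Markov chain.}
Join $(i,1)$ to $(j,2)$ with conductance $b_{ij}x_iy_j/\gamma$. By \eqref{eq:stat} the total conductance at $v$ is $h(v)$. The associated reversible chain on $\{h>0\}$ has transition probabilities
\[
P(v,w)=\gamma^{-1}b_{vw}\big(h(w)/h(v)\big)^\theta ,
\]
where $\theta=1/q$ for steps out of the first layer and $\theta=1/p$ for steps out of the second. Here $b_{vw}$ and $D_v$ refer to the projections of $v$ and $w$.

Let $\psi$ and $\phi$ be supported on the parts of $\cU$ in the first and second layer. Then
\[
\sum_vh(v)\psi(v)(P\phi)(v)=\gamma^{-1}(\psi x)^TB_U(\phi y)\le\rho''\|\psi\|_{L^p(h)}\|\phi\|_{L^q(h)} .
\]
So for the chain killed outside $\cU$, the step from the first layer to the second has norm at most $\rho''$ on $L^q(h)$. The reverse step has norm at most one, since $h$ is invariant. Hence the chain leaves $\cU$ almost surely, and its expected number of visits to its starting point before leaving is at most $G:=1/(1-\rho'')$.

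\smallskip\noindent\emph{Erasing loops.}
Run the chain from $v_0\in\cU$ until it leaves $\cU$, and erase loops chronologically. A self-avoiding path $(v_0,\dots,v_k)$ is obtained with probability $\prod_{l<k}G_lP(v_l,v_{l+1})$, where $G_l$ is the expected number of visits to $v_l$, starting there, before leaving $\cU\setminus\{v_0,\dots,v_{l-1}\}$ \cite[Section 9.5]{LL10}. As $G_l\le G$, we get
\begin{equation}\label{eq:LE}
1\le\sum_{k\ge1}G^k\sum_{\Pi_k(v_0)}\prod_{l<k}P(v_l,v_{l+1}),
\end{equation}
where $\Pi_k(v_0)$ is the set of self-avoiding paths from $v_0$ that first leave $\cU$ at their last step $k$.

Put $\ve=1/(Ms^*)$, $\theta'=(\theta-M\ve)/(1-\ve)\in[0,\theta]$, $\hat D=\one+D$ and $z=h(w)/h(v)$. Since $\gamma^{-1}b_{vw}z^{\theta'}\le2b_{vw}+P(v,w)$, the kernel $Q(v,w)=\gamma^{-1}b_{vw}z^{\theta'}/(2\hat D_v)$ is substochastic. Moreover,
\[
P(v,w)\le2\,Q(v,w)^{1-\ve}\big(b_{vw}\hat D_v^{1/\ve}z^M\big)^\ve .
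\]
Some term of \eqref{eq:LE} is at least $2^{-k}$. Apply H\"older's inequality to the sum over $\Pi_k(v_0)$ in that term. The factors $z$ telescope to $h(v_k)/h(v_0)\le t/h(v_0)$. With $\Lambda=(4G)^{1/\ve}$ we obtain
\[
h(v_0)^M\le t^M\sum_{k\ge1}\Lambda^k\sum_{\Pi_k(v_0)}\prod_{l<k}b_{v_lv_{l+1}}\hat D_{v_l}^{1/\ve}.
\]
Now sum over the last vertex and over $v_0$, and project to $[n]$. Let $\Omega_k(U)$ be the set of walks $(i_0,\dots,i_k)$ in $U$ that visit no vertex more than twice, and let $\ell=1+1/\ve$. Then
\begin{equation}\label{eq:walks}
\sum_{v\in\cU}h(v)^M\le2t^M\sum_{k\ge0}\Lambda^{k+1}\Sigma_k,\qquad
\Sigma_k:=\sum_{\Omega_k(U)}\prod_{l<k}b_{i_li_{l+1}}\prod_{l\le k}\hat D_{i_l}^{\ell}.
\end{equation}
The constants $\Lambda$ and $\ell$ do not depend on $t$.

\smallskip\noindent\emph{Counting walks.}
Take a new $\tau\in(0,1]$, and put $\tilde b=\max(b,b^2/\tau)$, so that $b^2=(b\wedge\tau)\tilde b$. Let $w_{ij}=(b_{ij}\wedge\tau)/(\hat D_i\hat D_j)$. By the Cauchy--Schwarz inequality,
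\[
\Sigma_k^2\le n\|W_U\|_{2\to2}^k\,\Sigma_k',\qquad
\Sigma_k':=\sum_{\Omega_k([n])}\prod_{l<k}\tilde b_{i_li_{l+1}}\prod_{l\le k}\hat D_{i_l}^{2\ell+2}.
\]
If $2/t\le\alpha(\tau)$, Lemma~\ref{lem:small} gives $\|W_U\|_{2\to2}\le2\sqrt{10\tau}$ whp.

The sum $\Sigma_k'$ does not involve $U$. Since $R\le1$ whp, we may replace every $b_{ij}$ in it by $b_{ij}\wedge1$. For a walk with vertex set $V$, the product of the factors $\hat D$ is at most $C_\ell^{k+1}\prod_{e\cap V\ne\emptyset}e^{2b_e}$. The edges not on the walk contribute at most $e^{7(k+1)}$ to its expectation. An edge on the walk is used $m\le4$ times, and contributes
\[
\E[\tilde b^me^{2b}]\le e^2\big(\E b+\tau^{-4}\E b^2\big)\le10/n
\]
for large $n$. At each step a walk either takes a new edge, in at most $n$ ways, or an edge used before, in at most three ways. Hence $\E\Sigma_k'\le nC_1^{k+1}$, where $C_1$ depends only on $\ell$.

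It follows that $\sum_k(2C_1)^{-k}\Sigma_k'=\OP(n)$, and so $\Sigma_k\le\OP(n)(4C_1\sqrt{10\tau})^{k/2}$ uniformly in $k$. Choose $\tau$ with $\Lambda(4C_1\sqrt{10\tau})^{1/2}\le1/2$, and then choose $t$. The right side of \eqref{eq:walks} is $\OP(n)$. Since $h\le t$ outside $\cU$, we conclude that $\av{x^{pM}}+\av{y^{qM}}=\OP(1)$.
\end{proof}

\subsection{Maximizer for the case \texorpdfstring{$p>r$}{p>r}}
Now $0<\beta<1$ and $q<r^*$. Choose a deterministic $\tau_n\to0$, with $\tau_n\ge1/\log n$, such that $\max b_{ij}\le\tau_n/N$ whp. By \eqref{eq:chernoff}, $\max_iD_i\le3$ whp.

\begin{proposition}\label{prop:smallgt}
For every $\rho'>\rho$ there is $\alpha>0$ such that whp $N\op{B_U}\le\rho'$ for all $U$ with $|U|\le\alpha n$.
\end{proposition}

\begin{proof}
Let $f,g\ge0$ be supported in $U$, with $\|f\|_r,\|g\|_q\le1$. A coordinate $f_i$ has \emph{scale} $m\in\{1,2,4,\dots\}$ if $1/(2m)<f_i^r\le1/m$. Scales for $g$ are defined in the same way, using $g_j^q$. Each vector has at most $2m$ coordinates of scale $m$. Put
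\[
\ve=\beta/5,\qquad\ve'=\frac{\ve}{2\max(p,r^*)},\qquad C_0=10/\ve',\qquad w_m=mn^{\ve'-1}.
\]
Fix a large $L$. We split $Ng^TBf=N\sum b_{ij}f_ig_j$ according to the smaller of the two scales in each term. All estimates are uniform in $U$, $f$ and $g$.

\smallskip\noindent\emph{Both scales exceed $n^{1-\ve}$.}
Apply \eqref{eq:cut} to the matrix with entries $b_{ij}\wedge N^{-1}$, for which $nv\le2/N$. These terms contribute at most
\[
\frac{N\|f\|_1\|g\|_1}{n-1}+Nn\cdot n^{-(1-\ve)(1+\beta)}\OP(N^{-1/2})\le2\alpha^{1-\beta}+\oP(1).
\]

\smallskip\noindent\emph{The smaller scale $m$ lies in $[L,n^{1-\ve}]$.}
Whp, for all $m\le n^{1-\ve}$ and all $S,T$ of size at most $2m$,
\begin{equation}\label{eq:ST}
\sum_{i\in S,\,j\in T}b_{ij}\wedge w_m\le C_0mw_m .
\end{equation}
Indeed, it suffices to consider sets of size exactly $2m$, and there are at most $n^{4m}$ such pairs. The sum has independent terms bounded by $2w_m$ and mean at most $8mw_mn^{-\ve'}$. So \eqref{eq:chernoff} bounds the probability of failure for one pair by $n^{-5m}$.

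Let $S$ be the set of coordinates of $f$ of scale $m$, and let $g'$ be the part of $g$ of scale at least $m$. Let $T$ consist of the $2m$ indices $j$ with the largest values of $c_j=\sum_{i\in S}b_{ij}\wedge w_m$. By \eqref{eq:ST}, $c_j\le C_0w_m$ for $j\notin T$. Thus at most $C_0m$ entries in $S\times T$ exceed $w_m$, and for each $j\notin T$ at most $C_0$ entries in $S\times\{j\}$ do. H\"older's inequality and $s\le p$ give
\[
\sum_{j\in T}(B\one_S)_j\le Cm(w_m+R),\qquad
\Big(\sum_{j\notin T}(B\one_S)_j^p\Big)^{1/p}\le C\big(n^{1/p}w_m+m^{1/p}R\big).
\]
Since $\|g'\|_\infty\le m^{-1/q}$ and $\|g'\|_q\le1$, the terms in question contribute at most
\[
Nm^{-1/r}g'^TB\one_S\le C\big(n^{\ve'}(m/n)^{1/r^*}+m^{-\beta}\big)\le C\big(n^{-\ve'}+m^{-\beta}\big).
\]
The same bound holds with $f$ and $g$ exchanged. The sum over dyadic $m$ is at most $CL^{-\beta}+o(1)$, where $C$ does not depend on $L$.

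\smallskip\noindent\emph{The smaller scale is less than $L$.}
We first show that distinct columns are nearly disjoint:
\begin{equation}\label{eq:disjoint}
\max_{i\ne i'}\|Be_i\wedge Be_{i'}\|_s=\oP(1/N).
\end{equation}
We have $b_{ij}\wedge b_{i'j}\le w_1+b_{ij}1\{b_{i'j}>w_1\}$, and $N\|w_1\one\|_s=n^{\ve'-1/\max(p,r^*)}\to0$. Condition on column $i$, assuming $N\|Be_i\|_s\le1$ and $N\|Be_i\|_\infty\le\tau_n$. The variables $(Nb_{ij})^s1\{b_{i'j}>w_1\}$, for $j\ne i,i'$, are independent and bounded by $\tau_n^s$, with total mean at most $2n^{-\ve'}$. By \eqref{eq:chernoff} their sum exceeds $C_0\tau_n^s$ with probability at most $n^{-3}$. This proves \eqref{eq:disjoint}.

Let $S$ and $T$ now be the sets of coordinates of $f$ and $g$ of scale less than $L$. Each has size at most $2L$. Subscripts denote restriction. Since
\[
(Bf_S)_j\le\max_{i\in S}f_ib_{ij}+\sum_{i,i'\in S,\ i\ne i'}b_{ij}\wedge b_{i'j},
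\]
we get $N\|Bf_S\|_p\le\rho\|f_S\|_r+\oP(1)$ from \eqref{eq:disjoint} and $p\ge r$. Likewise $N\|Bg_T\|_{r^*}\le\rho\|g_T\|_q+\oP(1)$. Also $Ng_T^TBf_S\le4L^2\tau_n$. So these terms contribute at most
\[
\rho\big(\|f_S\|_r\|g_{T^c}\|_q+\|f_{S^c}\|_r\|g_T\|_q\big)+\oP(1)\le\rho+\oP(1),
\]
by H\"older's inequality and $q\le r^*$. To finish, take $L$ large and $\alpha$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments} for $p>r$]
Fix $\rho<\rho'<\rho''<1$ and $M_0\ge1$. For a large constant $t$, let $x'=x1\{x>t\}$ and $y'=y1\{y>t\}$. The union $U$ of their supports has size at most $\alpha n$, with $\alpha$ from Proposition~\ref{prop:smallgt}.

Since $\av{x-x'}\le1$, \eqref{eq:stat} and Lemma~\ref{lem:rows}(c) give $\gamma y^{q-1}\le\one+z+Bx'$, where $z\ge0$ and $|z|_{pM_0}=\oP(1)$. For large $t$ we have $\gamma-t^{1-q}\ge\rho''$ whp, and then
\[
\rho''(y')^{q-1}\le z+B_Ux' .
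\]
For $1\le M\le M_0$, Jensen's inequality gives $(B_Ux')^M\le3^{M-1}B_U(x'^M)$. Hence Proposition~\ref{prop:smallgt} yields $|B_Ux'|_{pM}\le(3^{M-1}\rho')^{1/M}|x'|_{rM}$. It follows that
\[
|y'|_{qM}^{q}\le\oP(1)|y'|_{qM}+\lambda(M)|x'|_{rM}|y'|_{qM},\qquad\lambda(M):=(3^{M-1}\rho')^{1/M}/\rho'',
\]
and the symmetric inequality holds for $x'$. Put $\mathcal E(M)=\max(|x'|_{rM}^r,|y'|_{qM}^q)$. Uniformly on $[1,M_0]$,
\[
\mathcal E\le\oP(1)\big(\mathcal E^{1/r}+\mathcal E^{1/q}\big)+\lambda(M)\mathcal E^{1+\beta}.
\]
As $\mathcal E(1)\le1$ and $\lambda(1)<1$, we get $\mathcal E(1)=\oP(1)$. Fix $\mathcal E_0>0$ with $(3/\rho'')\mathcal E_0^\beta\le1/2$. Whp the inequality excludes the value $\mathcal E_0$ on all of $[1,M_0]$. Since $\mathcal E$ is continuous in $M$, we have $\mathcal E(M_0)<\mathcal E_0$ whp.
\end{proof}

\section{Asymptotic normality}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
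Fix $k>4(1+\varkappa)/\varkappa$. For $K\ge1$ define
\[
\cC_K=\{(f,g):f,g\ge0,\ |f|_r=|g|_q=1,\ |f|_k,|g|_k\le K\},\qquad
\gamma_K=\max_{\cC_K}\av{g,Bf}.
\]

\smallskip\noindent\emph{The restricted maximizer is nearly constant.}
Write $f=f\wedge t+(f-t)_+$. By Lemma~\ref{lem:rows}(b) and (c), uniformly on $\cC_K$,
\[
|\av{g,Bf}-\av f\av g|\le K\big(t\,\oP(1)+\OP(1)|(f-t)_+|_3\big).
\]
Since $|(f-t)_+|_3^3\le K^kt^{3-k}$, the left side is $\oP(1)$ uniformly. Now let $(f,g)$ attain $\gamma_K$. We have $\gamma_K\ge\av D=1+\oP(1)$ and $\av f,\av g\le1$. Hence $\gamma_K$, $\av f$ and $\av g$ tend to one in probability. Therefore
\[
\av{f^r-\one-r(f-\one)}=r(1-\av f)=\oP(1).
\]
The function being averaged is nonnegative, and is bounded away from zero outside each neighborhood of one. Together with $|f|_k\le K$, and the same argument for $g$, this gives
\begin{equation}\label{eq:close}
|f-\one|_l+|g-\one|_l=\oP(1)\qquad(l<k).
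\end{equation}
The left side is bounded by $2K+2$, so its moments also tend to zero.

\smallskip\noindent\emph{The variance bound.}
Let
\[
Z_K=d(\gamma_K-\av D)=\max_{\cC_K}\frac1n\sum_{i<j}a_{ij}(f_ig_j+f_jg_i-2).
\]
Let $Z_K^{ij}$ be its value when $a_{ij}$ is replaced by an independent copy $a_{ij}'$. Using the maximizer $(f,g)$ of $Z_K$ as a test pair gives
\[
Z_K-Z_K^{ij}\le n^{-1}(a_{ij}-a_{ij}')(f_ig_j+f_jg_i-2).
\]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} states that $\var(Z_K)\le\sum_{i<j}\E(Z_K-Z_K^{ij})_+^2$. Put
\[
w=(f-\one)^2+(f-\one)^4+(g-\one)^2+(g-\one)^4,\qquad V_i=\frac1{n\sigma^2}\sum_{j\ne i}(a_{ij}-\mu)^2 .
\]
Then $(f_ig_j+f_jg_i-2)^2\le C(w_i+w_j)$, and so
\[
\var(Z_K)\le C\sigma^2\,\E\av{V+\one,w}.
\]
For independent $\zeta_j\ge0$ and $\varkappa\le1$, subadditivity of $t^\varkappa$ and Jensen's inequality give $\E(\sum\zeta_j)^{1+\varkappa}\le\sum\E\zeta_j^{1+\varkappa}+(\sum\E\zeta_j)^{1+\varkappa}$. Thus $\E V_1^{1+\varkappa}\le C$ by Assumption~\ref{ass:1}(iii). H\"older's inequality and \eqref{eq:close} now show that $\var(Z_K)=o(\sigma^2)$. That is,
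\begin{equation}\label{eq:restricted}
d\gamma_K=\E[d\gamma_K]+\frac2n\sum_{i<j}(a_{ij}-\mu)+\oP(\sigma).
\end{equation}

\smallskip\noindent\emph{Conclusion.}
By a diagonal argument, \eqref{eq:restricted} and $\gamma_K=1+\oP(1)$ remain true for some sequence $K=K_n\to\infty$. By Proposition~\ref{prop:moments}, $\gamma=\gamma_{K_n}$ whp. Assumption~\ref{ass:1}(iii) implies Lyapunov's condition, so the linear term in \eqref{eq:restricted}, divided by $\sigma$, converges to $\mathrm{Normal}(0,2)$. Therefore $m_n=\E[d\gamma_{K_n}]+o(\sigma)$ and $m_n\sim d$. This proves \eqref{eq:linear} and \eqref{eq:clt}. The last assertion follows from Proposition~\ref{prop:moments} and \eqref{eq:close}, because $k$ can be arbitrarily large.
\end{proof}

\begin{remark}\label{rem:example}
Condition (c) cannot be omitted. Let $r=4/3$ and $p=4$, so that $s=4$ and $\beta=1/2$. Put $k=\lambda n^{2/3}$ with $2<\lambda^3<17/8$. Let $a_{ij}=\xi_{ij}+k^{1/4}\xi_{ij}'$, where $\xi_{ij}$ and $\xi_{ij}'$ are independent Bernoulli variables with means $k/n$ and $n^{-7/4}$. Assumption~\ref{ass:1} holds with $\varkappa=1$, and $n\mu\sim k$. Whp the $\xi'$-edges form a nonempty matching. So $R_n^4=(2+\oP(1))k$, and (b) holds because $\lambda^3>2$.

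Let $ij$ be a $\xi'$-edge, and let $S$ be the set of $\xi$-neighbors of $i$. The vector $f=2^{-3/4}(e_j+k^{-3/4}\one_S)$ has $\|f\|_r=1+\oP(1)$. Coordinate $i$ and the neighbors of $j$ give $\|Af\|_4^4\ge(2+\frac18-\oP(1))k$. Thus $\op{\bar A}/(n\mu)\ge(17/(8\lambda^3))^{1/4}-\oP(1)$, and this constant exceeds one.
\end{remark}

\section{Approximating the \texorpdfstring{$r\to p$}{r-to-p} norm}\label{sec:center}

\begin{proof}[Proof of Theorem~\ref{thm:bern}(a)]
Assumption~\ref{ass:1} holds with $\varkappa=1$. Bernstein's inequality gives $\E D_1^k\le C_k$, which settles the case $p<r$. It also gives $\max a_{ij}\le C\log n$ whp, and $\max D_i\le2$ whp when $d\gg\log n$. If $p=r$, then $R_n^s\le2d(C\log n)^{s-1}=o(d^s)$ whp. If $p>r$, then $\E a_{12}^s\le C\mu$ and $d$ is at least a power of $n$, so \eqref{eq:chernoff} gives $R_n^s\le Cd$ whp. Hence $NR_n/d\le CNd^{-1/s^*}\to0$ whp, and also $N\log n=o(d)$.
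\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bern}(b)]
Put $G=B-\E B$, $H=B-J/n$ and $u=D-\one=G\one=H\one$. Note that $\|H-G\|_{2\to2}\le1/(n-1)$. Assumption~\ref{ass:2} gives $c/d\le\delta\le Cd^{-1/2}$, and for $k\ge2$,
\[
n\E|G_{12}|^k\le C_kd^{2-k}\delta^2\le C_k'\delta^k .
\]
The scale of the fluctuations of $\gamma$ is $\sigma/d\sim\delta/\sqrt n$. Let $\omega=\delta^2+\delta/\sqrt n$. Since $d\gg n^{1/3}$, each of $\omega^2$, $\delta^2/d$ and $\delta^2/\sqrt n$ is $o(\delta/\sqrt n)$.

\smallskip\noindent\emph{Estimates for the matrix.}
The matrix Bernstein inequality \cite[Theorem 6.2]{Tro12} gives
\[
\PR(\|G\|_{2\to2}\ge t)\le2n\exp\big(-t^2/(2\delta^2+2ct/d)\big).
\]
With its scalar version, this shows that $\|H\|_{2\to2}\le n^{-1/7}$ and $\|u\|_\infty\le n^{-1/7}$ whp.

Each of $\av{u^2}$, $\av{u^3}$, $\av{u,Gu}$, $\av{u^4}$ and $|Gu|_2^2$ is $1/n$ times a sum of products of entries of $G$. The sum runs over all maps into $[n]$ of a fixed tree with $k$ edges, where $k=2,3,3,4,4$ respectively. A map contributes to the mean only if it uses every edge of its image at least twice. There are $O(n^{e+1})$ maps with $e$ distinct edges, and each contributes $O(\delta^kn^{-e})$. So the mean is $O(\delta^k)$. For $k=3$ only $e=1$ is possible, and the mean is $(n-1)\E G_{12}^3=O(\delta^2/d)$. Two maps contribute to the variance only if they share an edge, so the same count shows that the variance is $O(\delta^{2k}/n)$. Hence
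\begin{equation}\label{eq:polys}
\av{u^2}=\delta^2+\oP(\delta/\sqrt n),\quad |\av{u^3}|+|\av{u,Hu}|=\oP(\delta/\sqrt n),\quad |u|_4^2+|Hu|_2=\OP(\omega).
\end{equation}

\smallskip\noindent\emph{A uniform bound for the maximizer.}
Write $x=\one+\xi$ and $y=\one+\zeta$. Then \eqref{eq:stat} reads
\begin{equation}\label{eq:stat2}
\gamma x^{r-1}=\av y\one+u+H\zeta,\qquad\gamma y^{q-1}=\av x\one+u+H\xi .
\end{equation}
By Proposition~\ref{prop:moments}, $\gamma=\av x\av y+\OP(n^{-1/7})$. Since $\gamma\ge1+\av u$ and $\av x,\av y\le1$, each of $\gamma,\av x,\av y$ is $1+\OP(n^{-1/7})$. The same proposition gives $\|x\|_\infty,\|y\|_\infty\le n^{1/100}$ whp. So $|\xi|\le Cn^{1/100}|x^{r-1}-\one|$ entrywise, and similarly for $\zeta$. Interpolating with $\|H\|_{\infty\to\infty}\le3$ gives $\|H\|_{8\to8}\le3n^{-1/28}$. Therefore \eqref{eq:stat2} yields $|\xi|_8+|\zeta|_8=\OP(n^{1/100-1/7})$. As $\frac18+\frac1{100}<\frac17$, we get $\|\xi\|_\infty+\|\zeta\|_\infty=\oP(1)$.

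\smallskip\noindent\emph{The expansion.}
Let $\phi_r(z)=((1+z)^r-1-rz)/r$. The normalizations give $\av\xi=-\av{\phi_r(\xi)}$ and $\av\zeta=-\av{\phi_q(\zeta)}$. Hence
\begin{equation}\label{eq:identity}
\gamma=1+\av u+\av{u\xi-\phi_r(\xi)}+\av{u\zeta-\phi_q(\zeta)}+\av{\zeta,H\xi}+\av\xi\av\zeta .
\end{equation}
Near zero, $\phi_r$ and $\phi_q$ are comparable to $z^2$. Since $\gamma\ge1+\av u$, we deduce from \eqref{eq:identity} that $|\xi|_2+|\zeta|_2=\OP(\delta)$. It follows that $\gamma,\av x,\av y$ are $1+\OP(\omega)$.

Put $\xi^*=(\one+u)^{r^*-1}-\one$ and $\zeta^*=(\one+u)^{p-1}-\one$. By \eqref{eq:polys}, they differ from $(r^*-1)u$ and $(p-1)u$ by $\OP(\omega)$ in $|\cdot|_2$. Then \eqref{eq:stat2} and \eqref{eq:polys} give
\[
|\xi-\xi^*|_2\le\OP(\omega)+C|H\zeta|_2\le\OP(\omega)+Cn^{-1/7}|\zeta-\zeta^*|_2,
\]
and the symmetric inequality. So $|\xi-\xi^*|_2+|\zeta-\zeta^*|_2=\OP(\omega)$.

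The function $z\mapsto u_iz-\phi_r(z)$ has its maximum $\phi_{r^*}(u_i)$ at $\xi_i^*$. Also $\av{\zeta,H\xi}=(p-1)(r^*-1)\av{u,Hu}+\OP(\omega^2)$. Thus \eqref{eq:identity} and \eqref{eq:polys} give
\begin{align*}
\gamma&=1+\av u+\av{\phi_{r^*}(u)+\phi_p(u)}+\oP(\delta/\sqrt n)\\
&=1+\av u+\tfrac12\big((p-1)+(r^*-1)\big)\delta^2+\oP(\delta/\sqrt n).
\end{align*}
Multiply by $d$, and use $d\delta^2=\sigma^2/\mu$ and $r^*-1=1/(r-1)$.
\end{proof}

\begin{remark}\label{rem:third}
Consider $\mathrm{ER}_n(\mu)$ with $d\asymp n^{1/3}$ and $p=r=2$. The eigenvalue equation gives $\gamma=\sum_{k\ge0}\gamma^{-k}\av{\one,H^k\one}$. The bound on $\|H\|_{2\to2}$ and the counting argument above still apply. They give $\av{u^2}=\delta^2+\oP(d^{-2})$, $\av{u,Hu}=(1+\oP(1))d^{-2}$ and $|Hu|_2^2=(2+\oP(1))d^{-2}$. The terms with $k\ge5$ sum to $\oP(d^{-2})$. Solving for $\gamma$, we find $\gamma=1+\av u+\delta^2+(1+\oP(1))d^{-2}$. Hence $m_n-\alpha_n(2,2)\sim1/d\asymp\sigma$, and Theorem~\ref{thm:bern}(b) fails at this density.
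\end{remark}

\section{Random graphs and the \texorpdfstring{$\ell_r$}{lr} Grothendieck problem}\label{sec:special}

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
When $n\mu\to\infty$, Assumptions~\ref{ass:1} and \ref{ass:2} hold. Also $R_n=\Delta^{1/s}$, where $\Delta$ is the maximum degree.

(a) If $n\mu\to\infty$, use Theorem~\ref{thm:bern}. If $n\mu=O(1)$, use Proposition~\ref{prop:bounded} below. For a general sequence, take $\varsigma_n$ to be the appropriate fixed multiple of the interquartile range, and pass to subsequences.

(b) Let $p=r$ and $n\mu\ge(1+\ve)d_n^*$. Choose $\rho<1$ with $\rho(1+\ve)>1$, and put $k=(\rho n\mu)^s$. By \eqref{eq:chernoff}, $\PR(\Delta\ge k)\le n(en\mu/k)^k$. This bound decreases in $n\mu$ on the range considered. At $n\mu=(1+\ve)d_n^*$ it equals $n^{1-\rho^s(1+\ve)^s+o(1)}$, which tends to zero. So Theorem~\ref{thm:main} applies.

Now let $1/2\le n\mu\le(1-\ve)d_n^*$. Choose $\ve'\in(0,1)$ with $(1+\ve')(1-\ve)<1$, and put $k=\lceil((1+\ve')n\mu)^s\rceil$. With $n'=\lfloor n/2\rfloor$,
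\[
\PR(\mathrm{Bin}(n',\mu)\ge k)\ge(n\mu/(3k))^ke^{-n\mu}\ge n^{-1+c}.
\]
There are $n'$ independent half-rows, so $\Delta\ge k$ whp, and \eqref{eq:column} applies. If $n\mu<1/2$, it suffices that $\Delta\ge1$ whp.

Let $p>r$. We always have $\Delta\ge(1-\oP(1))n\mu$, and $\Delta=(1+\oP(1))n\mu$ when $n\mu\ge d_n^*$. Since $N(n\mu)^{1/s-1}=(d_n^*/(n\mu))^{1/s^*}$ and $N=o(d_n^*)$, both claims follow from Theorem~\ref{thm:main} and \eqref{eq:column}.

(c) Fix $M$ such that $pM$ and $qM$ exceed the exponent $k$ of Section~\ref{sec:clt}, and fix a small $\eta>0$. With probability $1-O(n^{-4})$ we have $\max D_i\le3$ and $\gamma\ge1/2$. Since $b_{ij}\le1/d\to0$, Lemma~\ref{lem:small} shows that with the same probability $\|B_U\|_{m\to m}\le\eta$ for $m\in\{pM,qM\}$ and all $|U|\le\alpha n$. Let $x'=x1\{x>t\}$ and $y'=y1\{y>t\}$ for a large constant $t$. Then \eqref{eq:stat} gives
\[
|y'|_{qM}^{q-1}\le6t+2\eta|x'|_{pM},\qquad|x'|_{pM}^{p-1}\le6t+2\eta|y'|_{qM}.
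\]
As $(p-1)(q-1)=1$ and $\eta$ is small, both norms are bounded by a constant. So $\gamma=\gamma_K$ with probability $1-O(n^{-4})$, for a fixed $K$. Since $0\le d\gamma_K\le d\gamma\le n$, we get $\E[d\gamma]=\E[d\gamma_K]+o(\sigma)$. The claim follows from \eqref{eq:restricted}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groth}]
It suffices to show that $M_r(A)=\|A\|_{r\to r^*}$ for symmetric $A\ge0$ and $r\ge2$. This is proved in \cite{DMR24} under an irreducibility condition, which is not needed. Clearly $M_r(A)\le\|A\|_{r\to r^*}$. Conversely, let $f,g\ge0$ be unit vectors in $\ell_r$, and put $z=((f^2+g^2)/2)^{1/2}$. Then $\|z\|_r\le1$ and $f_ig_j+f_jg_i\le2z_iz_j$. Hence $g^TAf\le z^TAz$.
\end{proof}

\appendix
\section{Graphs of bounded mean degree}

The argument below rests on a local approximation of the effect of adding one edge. Cao \cite{Cao21} developed this method for optimization problems on sparse random graphs.

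\begin{proposition}\label{prop:bounded}
Let $p<r$, and let $A$ be the adjacency matrix of $\mathrm{ER}_n(\mu)$ with $n\mu=O(1)$ and $n^2\mu\to\infty$. Then $\op A$, suitably centered and scaled, converges to a standard normal law.
\end{proposition}

\begin{proof}
Let $\nu=-1/\beta>1$. Optimizing over the lengths of $x$ and $y$ shows that
\[
\Phi(A):=\max_{x,y\ge0}\Big\{y^TAx-\frac{\|x\|_r^r}r-\frac{\|y\|_q^q}q\Big\}=\frac1\nu\op A^\nu .
\]
The function $\Phi$ is increasing, convex, and additive over connected components. A maximizer satisfies $x^{r-1}=Ay$ and $y^{q-1}=Ax$. It is positive at all non-isolated vertices. Indeed, if $a_{vw}>0$, the equations show that $x_v$ and $y_w$ are both positive or both zero. If both were zero, raising them to $\ve^{1/r}$ and $\ve^{1/q}$ would gain $a_{vw}\ve^{1+\beta}$ at a cost of at most $\ve$, which is impossible.

\smallskip\noindent\emph{Local approximation.}
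For $e=\{i,j\}$, let $\nabla_e\Phi$ be the increase in $\Phi$ when $a_e$ changes from $0$ to $1$. By convexity,
\[
\nabla_e\Phi=\int_0^1(x_iy_j+x_jy_i)\,dt,
\]
where $(x,y)$ is a maximizer for the matrix with $a_e=t$. Let $\cB_l$ be the set of vertices within distance $l$ of $e$. Comparison with a branching process gives $\E|\cB_l|^m\le C_m^{l+1}$ for every $m\ge1$.

Put $\lambda=((r-1)(q-1))^{-1/2}<1$. Each vertex of $\cB_l$ has weighted degree in $[t,|\cB_{l+1}|]$. Taking logarithms in the equations and iterating, we find that on $\cB_k$,
\[
-C\log(1/t)\le\log x_v,\ \log y_v\le\Xi_k:=C\sum_{l\ge0}\lambda^l\log|\cB_{k+l+1}| .
\]
H\"older's inequality shows that $\E e^{m\Xi_0}\le C_m$ for all $m$, and Minkowski's inequality shows that $\E\Xi_k^4\le C(k+1)^4$. In particular $\nabla_e\Phi\le2e^{2\Xi_0}$ has bounded moments.

The same bounds hold for a maximizer $(\tilde x,\tilde y)$ of the graph induced on $\cB_k$. For $v\in\cB_{k-1}$ the two pairs satisfy the same equations, so
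\[
(r-1)|\log(x_v/\tilde x_v)|\le\max_{w\sim v}|\log(y_w/\tilde y_w)|,
\]
and symmetrically for $y$. At $i$ and $j$ the logarithms therefore differ by at most $C\lambda^k(\Xi_k+\log(1/t))$. Hence $\nabla_e\Phi$ differs from its value in $\cB_k$ by at most $C\lambda^k(k+1)$ in $L^2$. After truncation, $\nabla_e\Phi$ is approximated in $L^2$, uniformly in $n$, by a bounded function $h_e$ of a neighborhood of $e$ of bounded radius.

\smallskip\noindent\emph{The martingale.}
Order the edges, and put $g_e=\E[\nabla_e\Phi\mid a_f,\,f<e]$. Then $\Phi-\E\Phi=\sum_e(a_e-\mu)g_e$ is a sum of martingale differences. With probability bounded below, the endpoints of $e$ have no other neighbors, and then $\nabla_e\Phi$ is a positive constant. So $\E\nabla_e\Phi\asymp1$ and $\var(\Phi)\asymp n^2\mu$. Integrating $\frac{d}{d\mu}\E\Phi=\sum_e\E\nabla_e\Phi$ also gives $\E\Phi\asymp n^2\mu$. The fourth moments of the differences sum to $O(n^2\mu)$, so Lyapunov's condition holds. By the martingale central limit theorem \cite[Corollary 3.1]{HH80}, $\Phi$ is asymptotically normal provided that
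\begin{equation}\label{eq:condvar}
n^{-2}\sum_e(g_e^2-\E g_e^2)=\oP(1).
\end{equation}

In proving \eqref{eq:condvar} we may replace $g_e$ by $\tilde g_e=\E[h_e\mid a_f,\,f<e]$, with an arbitrarily small error in $L^1$. We have $\tilde g_e^2=\E[h_e(A^1)h_e(A^2)\mid A]$, where $A^1$ and $A^2$ are obtained from $A$ by independently resampling the edges $f\ge e$. Define $A^3,A^4$ in the same way for an edge $e'$ disjoint from $e$. Then
\[
\mathrm{Cov}(\tilde g_e^2,\tilde g_{e'}^2)=\mathrm{Cov}\big(h_e(A^1)h_e(A^2),\,h_{e'}(A^3)h_{e'}(A^4)\big).
\]
The two products are bounded functions of neighborhoods of $e$ and $e'$, of bounded radius, in the union of the four graphs. In this union the edges are present, and marked, independently, with probability at most $4\mu$. Exploring the neighborhoods one after the other couples them with independent copies, unless they meet, which has probability $O(1/n)$. So the covariance is $O(1/n)$, and \eqref{eq:condvar} follows from Chebyshev's inequality.

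Finally, $\sqrt{\var(\Phi)}/\E\Phi\to0$, so the delta method applies to $\op A=(\nu\Phi)^{1/\nu}$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ADK23} J.~Alt, R.~Ducatez and A.~Knowles. Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 51, 2023.

\bibitem{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Boyd74} D.~W. Boyd. The power method for $\ell^p$ norms. \emph{Linear Algebra Appl.} 9, 1974.

\bibitem{Cao21} S.~Cao. Central limit theorems for combinatorial optimization problems on sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Appl. Probab.} 31, 2021.

\bibitem{CS26} W.-K. Chen and A.~Sen. Asymptotics of norms of random rectangular matrices. arXiv:2612.41302.

\bibitem{DMR24} S.~Dhara, D.~Mukherjee and K.~Ramanan. On $r$-to-$p$ norms of random matrices with nonnegative entries: Asymptotic normality and $\ell_\infty$-bounds for the maximizer. \emph{Ann. Appl. Probab.} 34, 2024. arXiv:2005.14056.

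\bibitem{Dia22} S.~Diaconu. Two CLTs for sparse random matrices. arXiv:2210.09625.

\bibitem{EKYY13} L.~Erd\H{o}s, A.~Knowles, H.-T. Yau and J.~Yin. Spectral statistics of Erd\H{o}s--R\'enyi graphs I: Local semicircle law. \emph{Ann. Probab.} 41, 2013.

\bibitem{FK81} Z.~F\"uredi and J.~Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1, 1981.

\bibitem{HH80} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{KS03} M.~Krivelevich and B.~Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.} 12, 2003.

\bibitem{LL10} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LLV17} C.~M. Le, E.~Levina and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017.

\bibitem{LMZ20} G.~Lugosi, S.~Mendelson and N.~Zhivotovskiy. Concentration of the spectral norm of Erd\H{o}s--R\'enyi random graphs. \emph{Bernoulli} 26, 2020.

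\bibitem{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\end{thebibliography}
}

\end{document}
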